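\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The discrete realization and irreducible representations]{The discrete realization and the irreducible representations of the higher rank Racah algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Racah algebra, difference operators, irreducible representations, flat connections}

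\begin{abstract}
De Bie and van de Vijver realized the higher rank Racah algebra $R(n)$ by difference operators. We prove that this realization is faithful for all complex values of the parameters, we determine its image, and we show that every finite-dimensional irreducible representation of $R(n)$ is a subquotient of it. We then classify these representations for every $n$, with no genericity, unitarity or diagonalizability assumption, and compute their dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Racah algebra \cite{GZ} is generated by the two operators that express the bispectrality of the Racah polynomials. It also arises from the intermediate Casimir elements of three copies of $\mathfrak{su}(1,1)$. With $n$ copies one obtains the algebra $R(n)$ of rank $n-2$ \cite{DGVV}. Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} identified this algebra with the diagonal centralizer and found its defining relations and its Hilbert series.

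Tratnik's multivariate Racah polynomials \cite{Tr} are eigenfunctions of difference operators constructed by Geronimo and Iliev \cite{GI}. These operators were connected to the symmetries of the generic superintegrable system in \cite{Il1}. The main theorem of De Bie and van de Vijver \cite{DV} states that they define a realization of all of $R(n)$. That theorem produces a homomorphism, and it leaves open what its kernel is, what its image is, and which representations it accounts for. We answer these three questions, and we list all finite-dimensional irreducible representations of $R(n)$.

In rank one the list is due to Huang and Bockting-Conrad \cite{HB}, and injective difference realizations are known from the theory of Kleinian singularities, see \cite{Bo,GHN}. In higher rank, particular families have been studied. Iliev \cite{Il2} proved irreducibility on spaces of Jacobi polynomials, and Iliev and Xu \cite{IX} considered representations on Hahn polynomials. Rank two representations were constructed in \cite{CFR}, assuming a diagonal labelling algebra with simple spectrum, and in \cite{PB}. If $R(n)$ is viewed as quantizing a star-shaped quiver variety, the counting theorems of \cite{BL,Lo} for finite and affine quivers concern $n\le4$. We know of no earlier classification for general $n$.

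Our description of the kernel and the image has a $q$-analogue with formal parameters: the skein algebra of a punctured sphere embeds in an algebra of $q$-difference operators, with a Coulomb branch as its image \cite{DS,AKS}. We do not use those results. We do borrow the method of leading coefficients from \cite{BFN}, the idea of describing an algebra by zeros and poles from \cite{GKV}, and the use of distributions on a grid from the theory of Galois orders \cite{FO,EMV}.

The classification goes as follows. An irreducible representation of $R(n)$ is the space of invariants of a module over $n+1$ copies of $\mathfrak{sl}_2$. Such modules were classified by Penkov and Zuckerman \cite{PZ} when their minimal type is generic, but ours contain the trivial type. We split off the finite-dimensional tensor factors and invert the raising operators, a device familiar from \cite{Ma}. What remains is a regular flat connection on the complement of hyperplanes in general position. With four or more hyperplanes the fundamental group is Abelian, so the connection has rank one. With three hyperplanes there is one further possibility, the hypergeometric equation.

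Section \ref{Prel} fixes the notation and recalls the realization. Section \ref{Main} contains the results and the examples of rank one and two. The statements on the realization are proved in Section \ref{Real}, and the classification in Section \ref{Conn}.

\section{Preliminaries}\label{Prel}

\subsection{The Racah algebra}
Let $\g=\mathfrak{sl}_2(\C)$, with standard basis $e,h,f$, enveloping algebra $U$ and Casimir element $C=\frac14h^2-\frac12h+ef$. Put $\kappa(a)=(a^2-1)/4$. On the irreducible module $V_\ell$ of dimension $\ell+1$ we have $C=\kappa(\ell+1)$. In a direct sum $\g^s$ we write $e_i,h_i,f_i$ for the $i$th copy, and $\g,e,h,f$ refer to the diagonal copy. The eigenspace of $h$ in a module $M$ for the eigenvalue $k$ is $M[k]$. Our $\N$ contains $0$.

Fix $n\ge3$ and $r=n-2$. For $A\subset[n]=\{1,\dots,n\}$ let $C_A\in U^{\otimes n}$ be the Casimir element of the diagonal copy of $\g$ in the factors indexed by $A$. As in \cite{DV}, the Racah algebra $R(n)$ is the subalgebra of $U^{\otimes n}$ generated by the $C_A$. (It is called the special Racah algebra in \cite{CGPV}.) The $C_A$ with $A$ an interval $[p\ldots q]$ suffice to generate it. The antipode is an anti-automorphism that fixes every $C_A$, so we may pass freely between left and right modules.

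The elements $C_1,\dots,C_n,C_{[n]}$ are central. For $\lambda\in\C^{n+1}$ let $R_\lambda$ be the quotient of $R(n)$ by
\[
C_i=\kappa(\lambda_i)\quad(1\le i\le n),\qquad C_{[n]}=\kappa(\lambda_{n+1}).
\]
Every finite-dimensional irreducible representation factors through some $R_\lambda$. The labelling Abelian algebra $\Y\subset R_\lambda$ is generated by $C_{[2]},\dots,C_{[n-1]}$.

\subsection{The Racah operators}
We use variables $z_0,\dots,z_{r+1}$ and parameters $c_0,\dots,c_r$. In the notation of \cite{DV} they are $z_j=x_j+\beta_j/2$ and $c_j=(\beta_{j+1}-\beta_j)/2$. For $\nu\in\Z^r$ we put $\nu_0=\nu_{r+1}=0$, and $E^\nu$ is the shift $z_j\mapsto z_j+\nu_j$. Define
\begin{align*}
B_j^{0,0}&=z_j^2+z_{j+1}^2-c_j^2+c_j-\tfrac12, & B_j^{0,1}&=(c_j+z_{j+1})^2-z_j^2,\\
B_j^{1,1}&=(c_j+z_j+z_{j+1})(c_j+z_j+z_{j+1}+1), & B_j^{1,0}&=z_{j+1}^2-(c_j+z_j)^2,\\
b_j^0&=\tfrac12(4z_j^2-1), & b_j^1&=2z_j(2z_j+1).
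\end{align*}
An upper index $-1$ in place of $1$ means that the sign of the corresponding variable is changed. The main theorem of \cite{DV} reads as follows.

\begin{proposition}[\cite{DV}]\label{rho}
There is a homomorphism $\rho$ from $R(n)$ to difference operators such that $\rho(C_{[j+1]})=z_j^2-\frac14$ for $0\le j\le r+1$ and, for $2\le p\le q\le n$,
\[
\rho(C_{[p\ldots q]})=\kappa(2c_{p-2}+\dots+2c_{q-2}-1)-\sum_\nu
\frac{\prod_{j=p-2}^{q-2}B_j^{\nu_j,\nu_{j+1}}}{\prod_{j=p-1}^{q-2}b_j^{\nu_j}}\,(E^\nu-1).
\]
The sum is over the $\nu\in\{-1,0,1\}^r$ supported in $[p-1\ldots q-2]$.
\end{proposition}

In \cite{DV} this is derived on finite grids, for parameters in a real open set. The coefficients are polynomial in $c_j,z_0,z_{r+1}$ and rational in $z_1,\dots,z_r$. By Zariski density every relation therefore holds identically. The substitution
\begin{equation}\label{subs}
c_j=\tfrac12(\lambda_{j+2}+1),\qquad z_0=\tfrac12\lambda_1,\qquad z_{r+1}=-\tfrac12\lambda_{n+1}
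\end{equation}
gives a realization $\rho_\lambda$ of $R_\lambda$ for every $\lambda\in\C^{n+1}$. It identifies $\Y$ with $\C[z_1^2,\dots,z_r^2]$.

With the Pochhammer symbol $(a)_k$ and $k_+=\max(k,0)$, we set
\[
\Phi_\nu=\prod_{j=0}^r\ \prod_{s,t=\pm1}(c_j+sz_j+tz_{j+1})_{(s\nu_j+t\nu_{j+1})_+}\qquad(\nu\in\Z^r).
\]

\subsection{Lowest weight modules}
For $a\in\C$ the Verma module $X(a)$ is $\C[y]$ with
\begin{equation}\label{Verma}
e=y,\qquad h=2y\partial_y+a+1,\qquad f=-y\partial_y^2-(a+1)\partial_y .
\end{equation}
Here $C=\kappa(a)$. If $a\notin\Z_{<0}$ the module is irreducible. Otherwise it has the submodule $X(-a)$, with quotient $V_{-a-1}$. In both cases let $L(a)$ be its irreducible quotient. For $\mu\in\C^{n+1}$ put
\[
N(\mu)=1-\tfrac12\sum_{i=1}^{n+1}(\mu_i+1),\quad T(\mu)=\{i:\mu_i\in\Z_{<0}\},\quad S(\mu)=[n+1]\setminus T(\mu).
\]
Suppose that $N=N(\mu)$ is an integer. We define two $R(n)$-modules.

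First, $\Delta(\mu)$ is the part of degree $N$ of
\[
X(\mu_1)\otimes\dots\otimes X(\mu_n)/e(X(\mu_1)\otimes\dots\otimes X(\mu_n))=\C[y_1,\dots,y_n]/(y_1+\dots+y_n).
\]
It is zero if $N<0$, and otherwise it has dimension $\binom{N+r}{r}$. For $\mu_1,\dots,\mu_n>-1$ it is the module of lowest weight vectors that underlies \cite{DV}. The joint eigenvalues of the $C_{[j+1]}$ on it, with multiplicities, are
\begin{equation}\label{spec}
\kappa(2x_j+\mu_1+\dots+\mu_{j+1}+j),\qquad 0\le x_1\le\dots\le x_r\le N,\quad x\in\Z^r.
\end{equation}
This is the Clebsch--Gordan rule in the range just mentioned, and it extends to all $\mu$ by polynomiality.

Second, with $L=L(\mu_1)\otimes\dots\otimes L(\mu_{n+1})$, we put
\[
V(\mu)=\{v\in L[2]: fv\in eL\}\,/\,e(L[0]).
\]
The algebra $R(n)$ acts through the first $n$ factors.

\section{The main Theorem}\label{Main}

For $\nu\in\N^r$ define
\[
Q_\nu=\prod_{k\ge1}\ \prod_{[a\ldots b]}C_{[a+1\ldots b+2]},
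\]
where $[a\ldots b]$ runs over the maximal intervals of $\{j:\nu_j\ge k\}$. The factors commute, since their index sets are nested or disjoint. For $J\subset\supp\nu$, let $Q_{\nu,J}$ be obtained from $Q_\nu$ by applying $Q\mapsto[Q,C_{[j+1]}]$ once for each $j\in J$.

For $w\in\C^r$ let $\mathcal F_w$ be the space of linear forms on $\C[z_1^2,\dots,z_r^2]$ spanned by the values and the derivatives at the points of the grid $w+\Z^r$. Difference operators that preserve $\C[z_1^2,\dots,z_r^2]$ act on $\mathcal F_w$ by transposition. By Lemma \ref{pres} below, this applies to $\rho_\lambda(R_\lambda)$.

\begin{theorem}\label{A}
Let $n\ge3$ and let $\lambda\in\C^{n+1}$ be arbitrary.
\begin{enumerate}[(i)]
\item The realization $\rho_\lambda$ of $R_\lambda$ is faithful. The $Q_{\nu,J}$ form a basis of $R_\lambda$ as a left $\Y$-module, and $\Y$ is maximal commutative.
\item Fix the $c_j$ by \eqref{subs} and keep $z_0,z_{r+1}$ as variables. A finite sum $D=\sum_\nu g_\nu(z)E^\nu$ with rational coefficients lies in the image of $\rho$ if and only if $D$ preserves $\C[z_0^2,\dots,z_{r+1}^2]$ and each $\Phi_\nu$ divides the numerator of $g_\nu$ in lowest terms. The image of $\rho_\lambda$ is obtained by specializing $z_0$ and $z_{r+1}$.
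\item Every irreducible $R_\lambda$-module in which $\Y$ has a joint eigenvector, in particular every finite-dimensional one, is a subquotient of some $\mathcal F_w$.
\end{enumerate}
\end{theorem}

The second theorem says what the finite-dimensional modules in (iii) are. Let $\Sigma(\lambda)$ be the set of all $\mu=(\pm\lambda_1,\dots,\pm\lambda_{n+1})$ with $N(\mu)\in\Z$. Let $\mu^J$ be obtained from $\mu$ by changing the signs of the $\mu_i$ with $i\in J$.

\begin{theorem}\label{B}
Let $n\ge3$ and let $\lambda\in\C^{n+1}$ be arbitrary.
\begin{enumerate}[(i)]
\item Suppose $\Sigma(\lambda)\neq\emptyset$. The finite-dimensional irreducible $R_\lambda$-modules are exactly the nonzero $V(\mu)$ with $\mu\in\Sigma(\lambda)$. Two of these, with $\mu\ne\mu'$, are isomorphic if and only if $|S(\mu)|=|S(\mu')|=1$, or $S(\mu)=S(\mu')$ and this set has two elements.

If $S(\mu)=\emptyset$ then $V(\mu)=0$. Otherwise we have, in the Grothendieck group of finite-dimensional $R(n)$-modules,
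\begin{equation}\label{char}
[V(\mu)]=\sum_{J\subset T(\mu)}(-1)^{|J|}\,[\Delta(\mu^J)],
\end{equation}
and $\dim V(\mu)$ is the coefficient of $q^{N(\mu)}$ in
\begin{equation}\label{dim}
(1-q)^{1-n}\prod_{i\in T(\mu)}(1-q^{-\mu_i}).
\end{equation}
\item Suppose $\Sigma(\lambda)=\emptyset$. The finite-dimensional irreducible $R_\lambda$-modules are in bijection with the sets $T\subset[n+1]$ such that $|T|=n-2$ and $\lambda_i\in\Z\setminus\{0\}$ for all $i\in T$. The module attached to $T$ is given by \eqref{VT} and has dimension $\prod_{i\in T}|\lambda_i|$.
\end{enumerate}
\end{theorem}

Formulas \eqref{char} and \eqref{spec} give the spectrum of $\Y$ on $V(\mu)$ as an alternating sum of the grids of \cite{DV}. By \eqref{dim}, if $|S(\mu)|\ge3$ then $V(\mu)\ne0$ exactly when $N(\mu)\ge0$. We also obtain the exact range of irreducibility of the Racah modules.

\begin{corollary}\label{cor}
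Let $N=N(\mu)\in\N$. Then $\Delta(\mu)$ is irreducible if and only if none of $\mu_1,\dots,\mu_{n+1}$ belongs to $\{-1,\dots,-N\}$.
\end{corollary}

\begin{example}\textit{The rank one case.}
A basis of $R_\lambda$ consists of the $C_{12}^kC_{23}^\nu$ with $k,\nu\ge0$ and the $C_{12}^k[C_{23}^\nu,C_{12}]$ with $k\ge0$, $\nu\ge1$. For $\nu\ge0$, $\Phi_\nu$ is the product of the four factors $(a+z_1)_\nu$ with $a=c_0\pm z_0$ or $a=c_1\pm z_2$. These values of $a$ are the parameters of the Wilson polynomials. As in \cite{HB}, irreducibility in Corollary \ref{cor} is governed by four conditions.
\end{example}

\begin{example}\textit{The rank two case.}
For $\lambda=(3,3,3,3,3)$ we find $N(\mu)=6-3|S(\mu)|$. There are exactly eleven finite-dimensional irreducible modules: one of dimension $6$, with $|S(\mu)|=1$, and ten of dimension $1$, with $|S(\mu)|=2$. If $\lambda_1,\lambda_2$ are positive integers and the other $\lambda_i$ are generic, there is exactly one, of dimension $\lambda_1\lambda_2$. In this last case no choice of signs makes $N$ an integer.
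\end{example}

\section{The kernel and the image of the realization}\label{Real}

Put $\Gamma=\C[z_0^2,\dots,z_{r+1}^2]$. Let $W$ be the group of sign changes of $z_0,\dots,z_{r+1}$. It acts on difference operators, and it fixes the operators of Proposition \ref{rho}.

\subsection{Leading coefficients}

\begin{lemma}\label{pres}
Every operator $\sum g_\nu E^\nu$ in the image of $\rho$ preserves $\Gamma$. Each $g_\nu$ is $\Phi_\nu$ times a polynomial, divided by a product of factors $2z_j+k$ with $1\le j\le r$ and $k\in\Z$.
\end{lemma}

\begin{proof}
For $\phi\in\Gamma$, the function $\rho(C_{[p\ldots q]})\phi$ is $W$-invariant and has at most simple poles, along $2z_j=0,\pm1$. Evenness excludes a pole along $z_j=0$. On $z_j=-\frac12$ we have
\[
B_{j-1}^{s,1}=-B_{j-1}^{s,0},\qquad B_j^{1,t}=B_j^{0,t},\qquad b_j^0/b_j^1=1,
\]
and shifting $z_j$ by $1$ does not change the value of $\phi$. So the residues of the terms with $\nu_j=0$ and $\nu_j=1$ cancel. By evenness there is no pole along $z_j=\frac12$ either.

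If $(\nu_j,\nu_{j+1})\ne(0,0)$, the $j$th factor of $\Phi_\nu$ is $\pm B_j^{\nu_j,\nu_{j+1}}$. This gives the second claim for the generators. It passes to products because $(a)_{(k+l)_+}$ divides $(a)_{k_+}(a+k)_{l_+}$.
\end{proof}

For $\nu\in\N^r$ put $\Psi_\nu=\Phi_\nu/\prod_{j=1}^r(2z_j)_{2\nu_j}$.

\begin{lemma}\label{lead}
The operator $\rho(Q_{\nu,J})$ contains only shifts $E^\eta$ with $|\eta_j|\le\nu_j$ for all $j$. The coefficient of $E^\nu$ is
\[
\Psi_\nu\prod_{j\in J}\nu_j(2z_j+\nu_j).
\]
Substitute for the $c_j$ and $z_j$ elements of any field containing $\C$, in such a way that no $2z_j+k$ $(1\le j\le r)$ and no $c_j\pm z_j\pm z_{j+1}+k$ vanishes, for $k\in\Z$. Then the coefficient vectors of the $\rho(Q_{\nu,J})$ are linearly independent over that field.
\end{lemma}

\begin{proof}
Let $1_I$ be the indicator vector of $I=[a\ldots b]$. The factor $\rho(C_{[a+1\ldots b+2]})$ shifts only the $z_j$ with $j\in I$, each by at most $1$. Its coefficient of $E^{1_I}$ is $\Psi_{1_I}$. The vectors $1_I$ occurring in $Q_\nu$ add up to $\nu$, and none of the linear forms $s\eta_j+t\eta_{j+1}$ takes both a positive and a negative value on them. Since $(a)_k(a+k)_l=(a)_{k+l}$ for $k,l\geq0$, the leading coefficients multiply to $\Psi_\nu$. The commutator with $z_j^2$ multiplies the coefficient of $E^\eta$ by $\eta_j(2z_j+\eta_j)$. This proves the formula.

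In a linear relation, take $\nu$ maximal for the componentwise order, and consider the coefficients of the shifts $(\pm\nu_1,\dots,\pm\nu_r)$. Only the $Q_{\nu,J}$ with this $\nu$ contribute. By $W$-invariance, their coefficients form, up to nonzero row factors, the tensor product over $j\in\supp\nu$ of the invertible matrices
\[
\begin{pmatrix}1&\nu_j(\nu_j+2z_j)\\1&\nu_j(\nu_j-2z_j)\end{pmatrix}.
\]
Hence the relation is trivial.
\end{proof}

\subsection{A basis of the Racah algebra}

\begin{proposition}\label{basis}
The $Q_{\nu,J}$ form a basis of $R(n)$ as a left module over the polynomial algebra in $C_2,\dots,C_n,C_{[1]},\dots,C_{[n]}$. Moreover $R(n)=(U^{\otimes n})^\g$.
\end{proposition}

The last equality is known \cite{CGPV}, and the proof recovers it.

\begin{proof}
Take all $c_j$ and $z_j$ as variables. The $2n-1$ listed elements have algebraically independent images under $\rho$. By Lemma \ref{lead}, the products of their monomials with the $Q_{\nu,J}$ are linearly independent.

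Put $\delta(\nu)=\sum_{j=0}^r|\nu_j-\nu_{j+1}|$. Then $Q_\nu$ has $\delta(\nu)/2$ factors, so $Q_{\nu,J}$ has degree at most $\delta(\nu)+|J|$ in the PBW filtration. It thus suffices to show that the Hilbert series of $S(\g^n)^\g$ equals
\begin{equation}\label{Hilb}
(1-t^2)^{1-2n}\sum_{\nu\in\N^r}t^{\delta(\nu)}(1+t)^{|\supp\nu|}.
\end{equation}

For $l\in\Z$ let $\chi_l=(u^{l+1}-u^{-l})/(u-1)$. For $l\ge0$ this is the character of $V_{2l}$. Write $\langle\,\cdot\,\rangle$ for the multiplicity of the trivial character, and put
\[
p=\frac{1-t^2}{(1-tu)(1-t/u)}=\sum_{k\in\Z}t^{|k|}u^k=(1-t)\sum_{l\ge0}t^l\chi_l .
\]
The Hilbert series of $S(\g^n)^\g$ is $(1-t)^{-n}(1-t^2)^{-n}\langle p^n\rangle$. Define $\phi_0=1$ and $\omega_0=(1+t)^{-1}$, and for $k\ge1$ define $\phi_k=\chi_k-t\chi_{k-1}$ and $\omega_k=1$. We have $p\chi_k=\sum_{l\in\Z}t^{|k-l|}\chi_l$, and the sum $\sum_{l\le0}t^{-l}(\chi_l-t\chi_{l-1})$ telescopes to $1$. Therefore, for all $k\geq 0$,
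\[
p\,\phi_k=\omega_k\sum_{l\ge0}t^{|k-l|}\phi_l,\qquad \langle p\,\phi_k\rangle=(1-t)\,\delta_{k,0}.
\]
Apply the first identity $r+1$ times to $\phi_0$, and then the second. This gives
\[
\langle p^n\rangle=\frac{1-t}{1+t}\sum_{\nu\in\N^r}t^{\delta(\nu)}\omega_{\nu_1}\cdots\omega_{\nu_r},
\]
which is equivalent to \eqref{Hilb}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[Proof of (i)]
Specializing the central elements in Proposition \ref{basis} shows that the $Q_{\nu,J}$ form a basis of $R_\lambda$ over $\Y$. Lemma \ref{lead} applies to the substitution \eqref{subs}, because each of the linear forms in its hypothesis involves one of the variables $z_1,\dots,z_r$. Hence $\rho_\lambda$ is injective. An operator $D$ in its image that commutes with all $z_j^2$ contains no nontrivial shift. So it is multiplication by $D(1)$, which lies in $\Y$ by Lemma \ref{pres}.
\end{proof}

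\begin{proof}[Proof of (ii)]
The conditions are necessary by Lemma \ref{pres}. Conversely, let $D\neq0$ satisfy them. The characters $\phi\mapsto E^\eta\phi$ of $\Gamma$ are distinct, hence linearly independent. So a difference operator is determined by its action on $\Gamma$, and $D$ is $W$-invariant. Choose $\nu\in\N^r$ maximal with $g_\nu\neq0$. Apply $D$ to
\[
\prod_{j=1}^r\ \prod_{k=-\nu_j}^{\nu_j-1}\bigl(z_j^2-(u_j+k)^2\bigr).
\]
The result is a polynomial in $z$ and $u$. Now set $u_j=z_j$. By maximality only the term $E^\nu$ survives, and it contributes $g_\nu\prod_j(2\nu_j)!\,(2z_j)_{2\nu_j}$. This is therefore a polynomial, and it is divisible by $\Phi_\nu$. Hence $g_\nu=p\,\Psi_\nu$ with $p$ a polynomial.

By invariance, $p$ is even in every $z_j$ with $\nu_j=0$, including $z_0$ and $z_{r+1}$. So we can write
\[
p=\sum_{J\subset\supp\nu}p_J\prod_{j\in J}\nu_j(2z_j+\nu_j),\qquad p_J\in\Gamma.
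\]
The operator $\sum_Jp_J\,\rho(Q_{\nu,J})$ lies in the image of $\rho$. Subtracting it from $D$ removes the shifts $(\pm\nu_1,\dots,\pm\nu_r)$ and changes only smaller ones. After finitely many steps we reach $0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $V$ be an irreducible right module, and let $\Y$ act on $0\ne v\in V$ by evaluation at $w$. Let $O$ be the local ring of $\C[\tau]$ at $\tau=0$, and put $z(\tau)=w+\tau(1,2,\dots,r)$. Evaluation at $z(\tau)$ maps $\Y$ to $O$. The module $K=O\otimes_\Y R_\lambda$ is free over $O$ by (i). There is a surjection $\pi:K\to V$ with $\pi(\tau K)=0$ and $\pi(1\otimes a)=va$.

Send $1\otimes a$ to the linear map $\phi\mapsto(\rho_\lambda(a)\phi)(z(\tau))$. This is a homomorphism of right modules $K\to\Hom_\C(\Y,O)$. Its image lies in $\bigoplus_\eta\C(\tau)\ev_{z(\tau)+\eta}$, and it is injective by Lemma \ref{lead}. Let $K_k\subset K$ be the submodule of maps with values in $\tau^kO$. Taking the coefficient of $\tau^k$ embeds $K_k/K_{k+1}$ in $\mathcal F_w$. It suffices to find $k$ with $\pi(K_k)\ne V$. Indeed, the least such $k$ has $\pi(K_k)=0$, so that $V$ is a quotient of $K_{k-1}/K_k$.

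Apply the Chinese remainder theorem in $O\otimes\Y$. It gives $K=K'\oplus K''$, compatibly with all $K_k$. Here $K'$ involves only the finitely many $\eta$ with $(w_j+\eta_j)^2=w_j^2$ for all $j$, and $K''$ involves only the other $\eta$. The space $\pi(K'')$ lies in the sum of the generalized eigenspaces of $\Y$ other than that of $v$, so $v\notin\pi(K'')$. The $O$-module $K'$ is free of finite rank, and evaluation on finitely many $\phi$ embeds it in some $O^s$. By the Artin--Rees lemma, $K'\cap K_k\subset\tau K'$ for large $k$. For such $k$ we have $v\notin\pi(K_k)$.
\end{proof}

\section{Irreducible representations as flat connections}\label{Conn}

\subsection{Harish-Chandra modules}
Let $\lambda\in\C^s$. A \emph{Harish-Chandra module of type $\lambda$} is a $\g^s$-module on which $C_i=\kappa(\lambda_i)$ and the diagonal $\g$ acts locally finitely. We write $M^e$ for the kernel of $e$ and $M^\g$ for the invariants. Both are exact functors of $M$.

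If $M$ is irreducible, $\exp(\pi\sqrt{-1}\,h)$ acts by a sign $\varepsilon$, the \emph{parity} of $M$. We call an irreducible $M$ \emph{admissible} if some $V_\ell$ occurs in it with finite nonzero multiplicity. We call it \emph{torsion-free} if all the $e_i$ are injective. Put
\[
\zeta(a)=\exp(\pi\sqrt{-1}\,(a+1)),\qquad\zeta_i=\zeta(\lambda_i).
\]
The pair $(\lambda,\varepsilon)$ is \emph{resonant} if $\prod_i\zeta_i^{\pm1}=\varepsilon$ for some choice of signs. If $\lambda_i$ is a nonzero integer, $V_{|\lambda_i|-1}$ has parity $\zeta_i$.

The first lemma is an instance of a classical principle, see \cite{LM}.

\begin{lemma}\label{inv}
Let $s=n+1$. The map $M\mapsto M^\g$ is a bijection from the isomorphism classes of irreducible Harish-Chandra modules of type $\lambda$ with $M^\g\ne0$ to those of irreducible $R_\lambda$-modules.
\end{lemma}

\begin{proof}
By the PBW theorem, $Z=U^{\otimes(n+1)}/U^{\otimes(n+1)}\g$ is isomorphic to $U^{\otimes n}$, with $\g$ acting by the adjoint action. Its invariants are $R(n)$ by Proposition \ref{basis}. On invariant vectors $C_{n+1}$ acts as $C_{[n]}$. If $M$ is irreducible and $0\ne v\in M^\g$, then $M=U^{\otimes n}v$, so $M^\g=R(n)v$. Thus $M^\g$ is irreducible and $M$ is a quotient of $Z\otimes_{R(n)}M^\g$.

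Conversely, let $V$ be an irreducible $R_\lambda$-module. Then $Z\otimes_{R(n)}V$ is a Harish-Chandra module of type $\lambda$, generated by its space of invariants $V$. The sum of its submodules without invariants is its unique maximal submodule.
\end{proof}

\begin{lemma}\label{fg}
If $M$ is admissible, then $M^e$ is finitely generated over $\C[e_1,\dots,e_s]$. In particular all multiplicities in $M$ are finite.
\end{lemma}

\begin{proof}
For a suitable $\ell$, the irreducible $\g^{s+1}$-module $M'=M\otimes V_\ell$ has a nonzero finite-dimensional space of invariants $V$. Then $M'=U^{\otimes s}V$, and so $M'^e=(U^{\otimes s})^eV$.

An element of $S(\g^s)^e$ is obtained from an $SO_3$-invariant polynomial in $s+1$ vectors by setting the last vector equal to a fixed nilpotent element. Such invariants are generated by scalar products and determinants, and a product of two determinants is a polynomial in the scalar products. So $S(\g^s)^e$ is spanned by $1$ and the $e_ih_j-e_jh_i$ over the algebra generated by $e_1,\dots,e_s$ and $S(\g^s)^\g$. By induction on the PBW degree, $M'^e$ is generated over $\C[e_1,\dots,e_s]$ by $V$ and the $(e_ih_j-e_jh_i)V$. Finally, tensoring with a highest weight vector of $V_\ell$ embeds $M^e$ in $M'^e$.
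\end{proof}

\begin{lemma}\label{split}
An irreducible Harish-Chandra module $M$ is uniquely of the form
\[
M=M_S\otimes Y_T,\qquad Y_T=\bigotimes_{i\in T}V_{|\lambda_i|-1},\qquad [s]=S\sqcup T,
\]
where $\lambda_i\in\Z\setminus\{0\}$ for $i\in T$ and $M_S$ is an irreducible torsion-free module over $\g^S$. We have $|S|\ne1$, and $M_S$ is admissible if $M$ is.
\end{lemma}

\begin{proof}
Suppose that $e_i$ is not injective. Then it is locally nilpotent, by irreducibility. Conjugating by the Weyl element of the diagonal $SL_2$, we see that $f_i$ is locally nilpotent too. Take $v\neq0$ with $e_iv=0$ and $f_i^kv=0$. Then $h_i(h_i-1)\cdots(h_i-k+1)v=0$, so $v$ generates a finite-dimensional module for the $i$th copy of $\g$. By irreducibility that copy acts locally finitely, and it splits off as a tensor factor.

We have $|S|\neq1$ because $\sum_{i\in S}e_i$ is locally nilpotent on $M_S$. The last claim follows from $\Hom_\g(V_\ell,M)=\Hom_\g(V_\ell\otimes Y_T^*,M_S)$.
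\end{proof}

\subsection{The modules $F(\mu)$}
Let $\mu\in\C^s$, with no $\mu_i\in\Z_{<0}$ and with $\sum_i\mu_i\in\Z$. Put
\[
X=X(\mu_1)\otimes\dots\otimes X(\mu_s)=\C[y_1,\dots,y_s],
\]
so that $e=y_1+\dots+y_s$. The operators \eqref{Verma} act on $X[e^{-1}]/X$. Let $F(\mu)$ be the $\g^s$-submodule of $\g$-finite vectors in this quotient. It is a model for the fundamental series of \cite{PZ}. For $s=1$ it is $V_{\mu_1-1}$, or $0$ if $\mu_1=0$.

\begin{proposition}\label{F}
For $s\ge2$ the module $F(\mu)$ is irreducible, admissible and torsion-free, of parity $\prod_i\zeta(\mu_i)$.
\end{proposition}

\begin{proof}
Each $y_i$ is coprime to $e$, hence injective on $X[e^{-1}]/X$. The kernel of $e$ is $e^{-1}X/X$, which we identify with $P=X/eX$. Its weights are $\sum_i(\mu_i+1)-2+2k$ with $k\in\N$, and they have finite multiplicities. If $v$ in this kernel has weight $\ell\ge0$, then $f^{\ell+1}v$ lies in the kernel and has weight $-\ell-2$. So $f^{\ell+1}v=0$ when $\ell$ is large. Hence $F(\mu)^e$ has finite codimension in $P$. Only irreducibility remains to be proved.

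Let $M\ne0$ be a submodule. Then $I=M^e$ is a nonzero homogeneous ideal of $P$. It is stable under $e_jh_i-e_ih_j$ and $C_{ij}$. By \eqref{Verma}, it is therefore stable under $y_iy_j(\partial_i-\partial_j)$ and under
\[
D_{ij}=y_iy_j(\partial_i-\partial_j)^2+\bigl((\mu_i+1)y_j-(\mu_j+1)y_i\bigr)(\partial_i-\partial_j).
\]
Suppose that $I$ vanishes at a point $p$ of the hyperplane $e=0$ with $p_j\neq0$. Use the $y_i$ with $i\ne j$ as coordinates. The coordinate derivatives are $\partial_i'=\partial_i-\partial_j$. Take $\phi\in I$ of least vanishing order $d\ge1$ at $p$, with initial form $\phi_d$.

If $p_i\ne0$, the term of order $d-1$ in $y_iy_j\partial_i'\phi$ is $p_ip_j\partial_i'\phi_d$. If $p_i=0$, the term of order $d-1$ in $D_{ij}\phi$ is $p_j(y_i\partial_i'+\mu_i+1)\partial_i'\phi_d$. These terms vanish by the minimality of $d$. Since $\mu_i\notin\Z_{<0}$, we get $\partial_i'\phi_d=0$ for all $i\neq j$, which is absurd.

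So $I$ vanishes at most at the origin, and $F(\mu)/M$ is finite-dimensional. If this quotient is nonzero, all $\mu_i$ are positive integers and its weights are at most $\sum_i(\mu_i-1)$. But every highest weight in $F(\mu)$ is at least $\sum_i(\mu_i+1)-2$, which is larger.
\end{proof}

\subsection{The connection attached to a module}
We use the following standard facts.
\begin{enumerate}[(a)]
\item The $\mathcal D$-modules supported on a smooth closed subvariety $H$ are equivalent to the $\mathcal D_H$-modules (Kashiwara). An $\mathcal O_H$-coherent $\mathcal D_H$-module is a vector bundle with a flat connection. See \cite[Chapter 1]{HTT}.
\item An algebraic flat connection is regular if it has logarithmic poles at the generic point of each boundary divisor of a smooth compactification. Regular connections are equivalent to finite-dimensional representations of the fundamental group. See \cite[II.4.1, II.5.9]{De}.
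\item The complement of hyperplanes in general position in $\mathbb P^d$, $d\ge2$, has Abelian fundamental group (Zariski, see \cite{Ha}).
\end{enumerate}

Let $M$ be irreducible, admissible and torsion-free, of type $\lambda\in\C^s$ with $s\ge2$, and of parity $\varepsilon$. Inverting $y_i=e_i$ in $U/(C-\kappa(\lambda_i))$ gives the ring of differential operators on $\C^*$, with
\begin{equation}\label{loc}
h_i=2y_i\partial_i,\qquad f_i=-y_i\partial_i^2+\kappa(\lambda_i)/y_i .
\end{equation}
So $\widetilde M=M[y_1^{-1},\dots,y_s^{-1}]$ is an irreducible $\mathcal D$-module on $(\C^*)^s$. Every nonzero $\g^s$-submodule of $\widetilde M$ meets $M$, so $M$ is its only irreducible submodule. As $e$ is locally nilpotent, $\widetilde M$ is supported on
\[
H=\{y\in(\C^*)^s: y_1+\dots+y_s=0\}.
\]
By (a) and Lemma \ref{fg}, $\E=\widetilde M^e$ is an irreducible flat connection on $H$, where the vector fields $\partial_i-\partial_j$ act in the natural way. \emph{The connection $\E$ and the type $\lambda$ determine $M$.}

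The Euler vector field $\sum_{i<s}y_i(\partial_i-\partial_s)$ acts on $\E$ as $h/2+1$. So the monodromy along an orbit of $\C^*$ is the scalar $\varepsilon$. Comparing \eqref{Verma} with \eqref{loc}, we see that the connection of $F(\mu)$ is
\begin{equation}\label{EF}
\prod_iy_i^{(\mu_i+1)/2}\cdot\mathcal O_H .
\end{equation}

\begin{lemma}\label{mon}
For $s\ge3$ the connection $\E$ is regular. Its monodromy $\gamma_i$ around $y_i=0$ satisfies $(\gamma_i-\zeta_i)(\gamma_i-\zeta_i^{-1})=0$.
\end{lemma}

\begin{proof}
Compactify $H$ to the projective closure of the hyperplane $e=0$. The bundle $\E$ is generated by finitely many eigenvectors of the Euler field. The sum of the eigenspaces with eigenvalue below a fixed bound is thus a coherent extension across the generic point at infinity. It is stable under the logarithmic vector fields there, which are those of degree at most $0$.

At the generic point of $y_i=0$ the other $y_k$ are invertible. Let $\E_i$ be the kernel of $e$ in $M[y_k^{-1}:k\ne i]$, and fix $j\ne i$. This is a coherent extension of $\E$. It is stable under $\partial_k-\partial_j$ for $k\ne i$, and under $\vartheta=y_i(\partial_i-\partial_j)$. So $\E$ is regular by (b).

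The extension $\E_i$ is also stable under $\Omega=C_{ij}-C_i-C_j$. By \eqref{loc},
\[
\Omega=-y_iy_j(\partial_i-\partial_j)^2+\kappa(\lambda_i)\frac{y_j}{y_i}+\kappa(\lambda_j)\frac{y_i}{y_j},
\]
and therefore
\[
\Bigl(\vartheta-\frac{1+\lambda_i}2\Bigr)\Bigl(\vartheta-\frac{1-\lambda_i}2\Bigr)=-\frac{y_i}{y_j}\Omega+\kappa(\lambda_j)\frac{y_i^2}{y_j^2}.
\]
The right side maps $\E_i$ into $y_i\E_i$. So the residue $A$ along $y_i=0$ is annihilated by the quadratic polynomial on the left. If $\lambda_i\notin\Z\setminus\{0\}$, then $\gamma_i$ is conjugate to $\exp(-2\pi\sqrt{-1}A)$, and the claim follows. Otherwise $A$ is diagonalizable. The local normal form on a transversal disc then has just one further term, which maps one eigenspace of $A$ to the other. Hence $\gamma_i=\zeta_i(1+B)$ with $B^2=0$, and here $\zeta_i=\zeta_i^{-1}$.
\end{proof}

\subsection{The torsion-free modules}
Let $s=3$, and let $\mathfrak b\subset\g^3$ be the direct sum of three distinct Borel subalgebras of $\mathfrak{sl}_2$. Then $\g^3=\mathfrak b\oplus\g$. Choose a character $\chi$ of $\mathfrak b$ for which $C_i=\kappa(\lambda_i)$ on the coinduced module $\Hom_{\mathfrak b}(U^{\otimes3},\C_\chi)$. As a $\g$-module the latter is $U^*$. Let $\Pi(\lambda,\varepsilon)$ be its submodule of $\g$-finite vectors of parity $\varepsilon$. It contains each $V_\ell$ with $(-1)^\ell=\varepsilon$ exactly $\ell+1$ times.

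\begin{proposition}\label{tf}
Let $s\ge2$. The irreducible admissible torsion-free modules of type $\lambda\in\C^s$ and parity $\varepsilon$ are the following.
\begin{enumerate}[(i)]
\item If $(\lambda,\varepsilon)$ is resonant, they are the $F(\mu)$ with $\mu_i=\pm\lambda_i\notin\Z_{<0}$ and $\prod_i\zeta(\mu_i)=\varepsilon$. These are pairwise non-isomorphic if $s\ge3$, and all isomorphic if $s=2$.
\item If $(\lambda,\varepsilon)$ is not resonant, there are none unless $s=3$. For $s=3$ the only one is $\Pi(\lambda,\varepsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be such a module and $\E$ its connection.

Suppose $s=2$, so that $H\cong\C^*$. An eigenvector of the Euler field generates $\E$. Hence $\E\cong y_1^\alpha\mathcal O_H$ with $\exp(2\pi\sqrt{-1}\alpha)=\varepsilon$, and there is at most one $M$. If $V_\ell$ occurs in $M$, then the $\g^3$-module $M\otimes V_\ell$ has a nonzero invariant vector. On this vector $C_{23}=C_1=\kappa(\lambda_1)$. By Kostant's theorem \cite{Ko}, the eigenvalues of $C_{23}$ are among the $\kappa(\lambda_2+\ell-2k)$ with $0\le k\le\ell$. So $(\lambda,\varepsilon)$ is resonant, and Proposition \ref{F} settles this case.

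Suppose $s\ge3$ and that $\E$ has rank one. Then $\gamma_i=\zeta_i^{\pm1}$ by Lemma \ref{mon}, and these loops generate $\pi_1(H)$. So $\E$ is the connection \eqref{EF} for some $\mu_i=\pm\lambda_i$. Moreover $\prod_i\zeta(\mu_i)=\varepsilon$. We have $\zeta(\lambda_i)=\zeta(-\lambda_i)$ exactly when $\lambda_i\in\Z$. Thus $\mu$ exists and is unique under the condition $\mu_i\notin\Z_{<0}$, and $M\cong F(\mu)$.

For $s\ge4$, the variety $H$ is the product of $\C^*$ and the complement of $s$ hyperplanes in general position in $\mathbb P^{s-2}$. By (b) and (c), $\E$ has rank one. This settles $s\ge4$.

Let $s=3$. We can choose the loops so that $\gamma_1\gamma_2\gamma_3=\varepsilon$. Subtracting scalars from $\gamma_1,\gamma_2$ gives operators $a,b$ with scalar squares. Then $ab+ba$ is central, hence scalar. So $1,a,b,ab$ span the monodromy algebra, and $\E$ has rank at most two. In rank two no $\gamma_i$ is scalar, so $\det\gamma_i=1$ and $\operatorname{tr}\gamma_i=\zeta_i+\zeta_i^{-1}$. The character of a pair in $SL_2$ is determined by the traces of $\gamma_1$, $\gamma_2$ and $\gamma_1\gamma_2$. There is thus at most one $M$ of rank two. In the resonant case there is none, since the three traces are then those of a diagonal pair. This proves (i).

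It remains to show that $\Pi(\lambda,\varepsilon)$ is irreducible and torsion-free in the non-resonant case. Any irreducible subquotient $M$ is admissible. In Lemma \ref{split} we cannot have $|S|=0$ or $|S|=2$, since either would imply resonance. So $M$ is torsion-free, and it is the unique module of rank two. Then $M^e$ is a finitely generated graded module of rank two over a polynomial ring in two variables of weight $2$. Hence $V_\ell$ occurs in $M$ with multiplicity $\ell+O(1)$ when $(-1)^\ell=\varepsilon$. If $\Pi(\lambda,\varepsilon)$ had a proper nonzero submodule, both this submodule and the quotient would have $M$ as a subquotient. This contradicts the multiplicity $\ell+1$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Lemmas \ref{inv}, \ref{fg} and \ref{split}, the finite-dimensional irreducible $R_\lambda$-modules are the nonzero spaces $(M_S\otimes Y_T)^\g$, without repetition. Here $[n+1]=S\sqcup T$, and $M_S$ is irreducible, admissible and torsion-free, of parity $\varepsilon=\prod_{i\in T}\zeta_i$. For $S=\emptyset$ we have $M_S=\C$ and $\varepsilon=1$. Write $\lambda_S=(\lambda_i)_{i\in S}$. The pair $(\lambda_S,\varepsilon)$ is resonant if and only if $\Sigma(\lambda)\ne\emptyset$.

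If $\Sigma(\lambda)=\emptyset$, Proposition \ref{tf} leaves only $|S|=3$ and the modules
\begin{equation}\label{VT}
\bigl(\Pi(\lambda_S,\varepsilon)\otimes Y_T\bigr)^\g .
\end{equation}
Each copy of $V_\ell$ in $Y_T$ contributes $\ell+1$ to the dimension, which therefore equals $\dim Y_T$. This proves (ii).

Now let $\mu\in\Sigma(\lambda)$, $S=S(\mu)$ and $T=T(\mu)$. If $S=\emptyset$, then $L$ is finite-dimensional and $L[2]=e(L[0])$, so $V(\mu)=0$. Assume $S\neq\emptyset$, and write $L=X\otimes Y_T$ and $e_S=\sum_{i\in S}e_i$. The operator $e$ is invertible on $\widetilde L=X[e_S^{-1}]\otimes Y_T$, being the sum of an invertible operator and a commuting nilpotent one. The invariants of $\widetilde L/L$ are thus the classes of the $e^{-1}v$ with $v\in L[2]$ and $fe^{-1}v\in L$. As $e^{-1}v$ has weight $0$, we have $fe^{-1}v=e^{-1}fv$. Hence
\[
V(\mu)\cong(\widetilde L/L)^\g=\bigl(F(\mu_S)\otimes Y_T\bigr)^\g .
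\]
If $|S|=1$, this is the space of invariants of $Y_{[n+1]}$, or zero if some $\lambda_i=0$. For $|S|\ge2$ we apply Proposition \ref{tf}(i). This gives the list in (i) and all isomorphisms within it.

Next we prove \eqref{char}. For $i\in S$ the operator $f_i$ has a right inverse that acts in the $i$th factor only. It commutes with $f-f_i$, which is locally nilpotent. So $f$ is surjective on $L$, and we have an exact sequence of $R(n)$-modules
\[
0\longrightarrow V(\mu)\longrightarrow(L/eL)[2]\overset{f}{\longrightarrow}(L/eL)[0]\longrightarrow0 .
\]
Since $e$ is injective, $[V(\mu)]=[L[2]]-2[L[0]]+[L[-2]]$. The right side is additive in each tensor factor of $L$. For $i\in T$ we may therefore replace $L(\mu_i)$ by $X(\mu_i)-X(-\mu_i)$.

Consider a product $X'\otimes X(\mu_{n+1})$ of $n+1$ Verma modules. As an $R(n)$-module, its subspace of weight $2$ is $\bigoplus_{k\le N}X'_k$, where $X'_k$ is the part of degree $k$ and $N=N(\mu)$. The second difference above then equals $[X'_N]-[X'_{N-1}]=[\Delta(\mu)]$. This proves \eqref{char}. Formula \eqref{dim} follows because $N(\mu^J)=N(\mu)+\sum_{i\in J}\mu_i$. \qed

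\begin{proof}[Proof of Corollary \ref{cor}]
Suppose $\mu_i\in\{-1,\dots,-N\}$ for some $i\le n$. Then the multiples of $y_i^{-\mu_i}$ form a proper nonzero submodule of $\Delta(\mu)$.

Suppose that this happens for no $i\le n$. Then $S(\mu)\ne\emptyset$, since otherwise $2N=2+\sum_i(-\mu_i-1)\ge2+nN$. If also $\mu_{n+1}\notin\{-1,\dots,-N\}$, then \eqref{char} reads $[V(\mu)]=[\Delta(\mu)]$, so $\Delta(\mu)$ is irreducible. If $\mu_{n+1}\in\{-1,\dots,-N\}$, then $[\Delta(\mu)]=[V(\mu)]+[\Delta(\mu^{\{n+1\}})]$. The last module is nonzero and has smaller dimension than $\Delta(\mu)$, so $\Delta(\mu)$ is reducible.
\end{proof}

\end{document}
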